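\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\rnabla}{\mathring{\nabla}}

\title[Mean curvature and bounded geometry]{Mean curvature and bounded geometry of Riemannian foliations}
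\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57R30, (53C12, 53C21)}
\keywords{Riemannian foliation, bounded geometry, mean curvature, harmonic coordinates}

\begin{document}

\begin{abstract}
\'Alvarez L\'opez, Kordyukov and Leichtnam characterized the Riemannian foliations with uniform foliation charts by a foliated injectivity condition and bounds on all covariant derivatives of the curvature and of both O'Neill tensors. We show that it is enough to control the injectivity radius and the Ricci tensor of the ambient manifold, and the mean curvature of the leaves, differentiated only along the leaves. The mean curvature criterion holds at every finite non-integer order $s>1$, with no loss of derivatives, and fails at every integer order. In particular, on a manifold of bounded geometry, every Riemannian foliation with bounded basic mean curvature is of bounded geometry.
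\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Analysis on a non-compact Riemannian manifold $M$ usually starts from an atlas with uniform estimates, and one wants to recognize its existence from the geometry. Two answers are known. By a theorem of Eichhorn \cite{Eichhorn1991} (see also \cite{Schick2001}), there are normal coordinates of a fixed radius, in which the metric is uniformly controlled with all of its derivatives, exactly when the injectivity radius is positive and every covariant derivative of the curvature is bounded. This is the condition of bounded geometry. Harmonic coordinates give a sharper answer \cite{DeTurckKazdan1981,Anderson1990,HebeyHerzlich1997}: only the Ricci tensor has to be bounded, and the equivalence holds order by order in H\"older norms, with no loss of derivatives.

For a Riemannian foliation $\FF$ with a bundle-like metric, bounded geometry was defined by Sanguiao \cite{Sanguiao2008} in terms of charts. An answer of the first kind was given by \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL2014}, and it is the one used in their later work \cite{AKL2019,AKL2024}. It asks for a foliated version of a positive injectivity radius, and for bounds on all covariant derivatives, in all directions, of the curvature and of the O'Neill tensors $\sT$ and $\sA$.

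We give an answer of the second kind. Say that $M$ is of $C^s$-bounded geometry if it has charts of a fixed size in which the metric and its inverse are uniformly bounded in $C^s$, and that $\FF$ is of $C^s$-bounded geometry if these can be taken to be foliation charts. Our main theorem (Theorem~\ref{t:main}) states that, for any non-integer $s>1$, \emph{$\FF$ is of $C^s$-bounded geometry if and only if $M$ is so and the mean curvature vector $H$ of the leaves is bounded in $C^{s-1}$ along the leaves.} For $s>2$, the condition on $M$ means that its injectivity radius is positive and its Ricci tensor is bounded in $C^{s-2}$. For $0<s<1$, it suffices to have a positive injectivity radius, a lower Ricci bound and a bound on $|H|$.

Taking all orders together, we get the conclusion of \cite{AKL2014} from much less (Theorem~\ref{t:smooth}). Nothing is assumed about $\sA$, about the trace-free part of the second fundamental form, or about transverse derivatives of $H$, and the only injectivity radius involved is that of $M$. For instance, if $M$ is of bounded geometry and the leaves are minimal, or more generally $H$ is basic and bounded, then $\FF$ is of bounded geometry.

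The closest earlier results that we know concern submersions. Under sectional curvature bounds, $|\sT|$ and $|\sA|$ can be estimated from the injectivity radius of the base; see \cite{BerestovskiiGuijarro2000,Tapp2000} and the discussion in \cite{LiXu2017}. Li and Xu \cite{LiXu2017} proved a $C^0$ compactness theorem under bounds on the Ricci curvature and injectivity radius of the total space and the base, assuming that both O'Neill tensors are bounded. Lytchak and Wilking \cite{LytchakWilking2024} studied the smoothness of submetries of a smooth Riemannian manifold. Among other things, they showed by an elliptic bootstrap that basic mean curvature forces the fibers to be smooth, and our leafwise step (Lemma~\ref{l:leafwise}) is a quantitative argument of that type. The difficulties here are that the size of the foliation charts has to be estimated, with no information on the local quotients, and that no derivative of the metric can be spared.

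The proof has two parts. First, the tangent bundle of $\FF$ is shown to be uniformly H\"older continuous when $|H|$ is bounded (Proposition~\ref{p:Holder}). This is a blow-up argument in the style of Anderson \cite{Anderson1990} and Simon \cite{Simon1997}. Its limit is a Riemannian foliation of $\R^n$ with minimal leaves, which consists of parallel planes by a result of Di~Scala and Ruiz-Hern\'andez \cite{DiScalaRuiz2016}. Second, the regularity of the leaves is transferred to the transverse directions (Lemma~\ref{l:transverse}). Geodesics are avoided because they lose derivatives. Instead, the bundle-like condition is read as a small perturbation of the Killing equation, and combined with Bernstein's theorem on separately H\"older functions.

We also show that the range of the main theorem cannot be enlarged to any positive integer $s$ (Proposition~\ref{p:integer}), and give examples showing that the remaining hypotheses on the foliation are needed.

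\section{Preliminaries}\label{s:prelim}

All manifolds, metrics, foliations and charts are smooth; only the estimates have finite order. Let $\FF$ be a Riemannian foliation of codimension $n'>0$ and dimension $n''>0$ on a manifold $M$ of dimension $n=n'+n''$, with a bundle-like metric $g=(\ ,\ )$. Thus the projection of any foliation chart to its local quotient is a Riemannian submersion for some metric $\check g$. We write $\nabla$, $R$, $\Ric$ and $\inj M$ for the Levi-Civita connection, curvature, Ricci tensor and injectivity radius of $M$. The orthogonal projections to the \emph{vertical} bundle $T\FF$ and the \emph{horizontal} bundle $T\FF^\perp$ are $\bV$ and $\bH$. The O'Neill tensors \cite{ONeill1966} and the adapted connection are
\begin{align*}
\sT_EF&=\bH\nabla_{\bV E}(\bV F)+\bV\nabla_{\bV E}(\bH F)\;,\\
\sA_EF&=\bH\nabla_{\bH E}(\bV F)+\bV\nabla_{\bH E}(\bH F)\;,\\
\rnabla_EF&=\nabla_EF-\sT_EF-\sA_EF\;.
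\end{align*}

Along the leaves, $T\FF^\perp$ has two natural metric connections, the \emph{Bott} connection and the \emph{normal} connection:
\[
\nabla^\FF_VX=\bH[V,X]\;,\quad\nabla^\perp_VX=\bH\nabla_VX\;,
\]
for $V$ vertical and $X$ horizontal. Throughout, $D$ denotes either of them; every statement holds for both choices. The iterates $D^m$ are defined using the Levi-Civita connection of the leaves, so they only involve derivatives along the leaves. A horizontal field $X$ is \emph{basic} if $\nabla^\FF X=0$.

The \emph{mean curvature} is the horizontal field $H=\sum_i\sT_{e_i}e_i$, where the vectors $e_i$ form a vertical orthonormal frame. Let $\Delta=\operatorname{div}\grad$, and let $\check\Delta$ be the Laplacian of $\check g$. If $f$ is the lift of a function $\check f$ on a local quotient, then the horizontal trace of the Hessian of $f$ is the lift of $\check\Delta\check f$, and its vertical trace is $-Hf$. So, omitting the lift from the notation,
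\begin{equation}\label{Laplacian}
\Delta f+Hf=\check\Delta\check f\;.
\end{equation}

For $p\in M$ and small $X\in T_pM$, follow the $\rnabla$-geodesic with initial velocity $\bH X$ for unit time, and then, for unit time, the $\rnabla$-geodesic whose initial velocity is the $\rnabla$-parallel translate of $\bV X$. The second curve is a geodesic of a leaf. Its end point is denoted by $\kappa_p(X)$. The differential of $\kappa_p$ at $0$ is the identity. Identify $T_p\FF^\perp\equiv\R^{n'}$ and $T_p\FF\equiv\R^{n''}$ by orthonormal frames. If $\kappa_p$ is an embedding on a product of balls $B'\times B''$ centered at $0$, its inverse is a foliation chart, called \emph{normal} \cite[Section~6]{AKL2014}. The \emph{injectivity bi-radius} is said to be positive if $B'$ and $B''$ can be chosen independently of $p$. The foliation is of \emph{bounded geometry} if its injectivity bi-radius is positive\footnote{This is the formulation of \cite{AKL2019,AKL2024}. The arXiv version of \cite{AKL2014} speaks of leafwise and transverse injectivity radii, which are used there to get such balls.} and $|\nabla^mR|$, $|\nabla^m\sT|$ and $|\nabla^m\sA|$ are bounded for each $m\in\N=\{0,1,\dots\}$.

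\begin{thm}[{\cite[Section~8]{AKL2014}, \cite[Section~3.4]{AKL2024}}]\label{t:AKL}
Bounded geometry of $\FF$ is equivalent to the existence of normal foliation charts at all points, with a common image $B'\times B''$, whose coefficients $g_{ij}$ and $g^{ij}$ form a bounded set in $C^\infty(B'\times B'')$.
\end{thm}

\section{H\"older norms}\label{s:Holder}

Points of $\R^n=\R^{n'}\times\R^{n''}$ are written as $x=(x',x'')$, and $\partial'$, $\partial''$ and $\partial$ denote the Jacobian matrices with respect to $x'$, $x''$ and $x$. Repeated indices are summed. In coordinates, $g$ also denotes the matrix $(g_{ij})$. Let $Q_r=Q'_r\times Q''_r=(-r,r)^n$.

For $t=k+\alpha$, with $k\in\N$ and $0\le\alpha<1$, let $\|\ \|_{t,Q}$, or simply $\|\ \|_t$, be the usual norm of $C^t=C^{k,\alpha}$ on a cube $Q$, and let $[\ ]_\alpha$ be the H\"older seminorm. Bounds in $C^t$ are preserved by composition on the right with maps bounded in $C^{\max\{t,1\}}$. Moreover
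\begin{equation}\label{tame}
\|fh\|_t\le C(\|f\|_0\|h\|_t+\|f\|_t\|h\|_0)\;,\quad\|F\circ f\|_t\le C(1+\|f\|_t)\;,
\end{equation}
where, in the second inequality, $F$ is a fixed smooth map and $f$ takes values in a fixed compact convex subset of its domain \cite[Appendix~A]{Hormander1976}.

The next result goes back to Bernstein (see \cite{Krantz1983}). We include a proof because it matters that the cube is not shrunk.

\begin{lem}\label{l:Bernstein}
Let $t>0$ be a non-integer. For $f\in C^\infty(\overline{Q_r})$,
\[
\|f\|_{t,Q_r}\le C\Big(\sup_{x''}\|f(\cdot,x'')\|_{t,Q'_r}+\sup_{x'}\|f(x',\cdot)\|_{t,Q''_r}\Big)\;,
\]
where $C$ depends only on $n$, $t$ and $r$.
\end{lem}

\begin{proof}
Write $t=k+\alpha$, and assume that the sum in parentheses is $1$. Extend $f$ to $\R^n$, one variable at a time, by a higher order reflection followed by a cut-off. Each step is bounded for the $C^t$ norm in its own variable. It is also bounded for the $C^t$ norm in any other variable, since it takes finite linear combinations of parallel slices with bounded coefficients. So the extension is bounded in $C^t$ on all lines parallel to the axes.

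Take a function $\varphi$ on $\R$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. Let $K_j^i$ be the convolution with $2^j\varphi(2^j\cdot)$ in the variable $x^i$, and let $f_j=K^1_j\cdots K^n_jf$. Taylor's formula gives $\|f-K^i_jf\|_0\le C2^{-jt}$, and therefore $\|f-f_j\|_0\le C2^{-jt}$. The Fourier transform of $h_j=f_{j+1}-f_j$ is supported in a ball of radius $C2^j$, so $\|h_j\|_m\le C2^{j(m-t)}$ for $m=k,k+1$. Hence
\[
|\partial^kh_j(x)-\partial^kh_j(y)|\le C\min\{2^{-j\alpha},2^{j(1-\alpha)}|x-y|\}\;.
\]
Since $0<\alpha<1$, summing over $j$ bounds $f=f_0+\sum_jh_j$ in $C^t$.
\end{proof}

We also need chart-free norms. Let $E$ be a Riemannian vector bundle with a metric connection $\nabla^E$ over a Riemannian manifold. For a section $\sigma$ and $t=k+\alpha$, set
\[
\|\sigma\|_{t,\nabla^E}=\sum_{m\le k}\sup|(\nabla^E)^m\sigma|
+\sup_c\frac{|(\nabla^E)^k\sigma(c(1))-\sP_c(\nabla^E)^k\sigma(c(0))|}{\ell(c)^\alpha}\;.
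\]
Here $c$ runs over the non-constant smooth paths, $\ell(c)$ is the length, $\sP_c$ is the parallel transport, and the last term is omitted if $\alpha=0$. Clearly, $\|\sigma\|_{t',\nabla^E}\le C\|\sigma\|_{t,\nabla^E}$ if $t'\le t$. This defines $\|\Ric\|_{t,\nabla}$. Applied to the disjoint union of the leaves, it defines $\|H\|_{t,D}$, which never compares values of $H$ on different leaves.

\begin{lem}\label{l:comparison}
Suppose that the base is a cube $Q$ with a metric $\gamma$, and that a frame of $E$ is given. Assume that the matrices of both metrics and their inverses are bounded by $K$. Assume also that the connection matrices of $\nabla^E$ and, if $t\ge1$, the Christoffel symbols of $\gamma$ are bounded by $K$ in $C^{\max\{t-1,0\}}$. Then $\|\sigma\|_{t,\nabla^E}$ is equivalent to the $C^t$ norm of the components of $\sigma$, with constants depending only on $K$, $t$, $Q$ and the rank of $E$.
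\end{lem}

\begin{proof}
The components of $(\nabla^E)^m\sigma-\partial^m\sigma$ are linear combinations of derivatives of $\sigma$ of order $<m$. The coefficients are polynomials in the derivatives of order $<m$ of the connection matrices and Christoffel symbols. A parallel section along $c$ has constant norm, so its differential equation gives $|\sP_c-I|\le C\ell(c)$. The result follows by induction on $m\le k$, using segments to estimate the Euclidean H\"older seminorm.
\end{proof}

\section{Minimal leaves in the Euclidean space}\label{s:minimal}

The following rigidity is due to Di~Scala and Ruiz-Hern\'andez \cite{DiScalaRuiz2016}. A short proof is given for completeness.

\begin{prop}\label{p:minimal}
If $M$ is a connected open subset of $\R^n$ with the Euclidean metric and $H=0$, then $T\FF$ is a constant field of planes.
\end{prop}

\begin{proof}
Let $X$ be a basic field around a point $p$, and let $e_1,\dots,e_{n''}$ be an orthonormal basis of $T_p\FF$. For $q$ near $p$ in its plaque, the short segments $\tau\mapsto q+\tau X(q)$ are horizontal, and project to the same geodesic of the local quotient. Thus they define a normal variation through plaques. As $H=0$, this variation preserves the volume element. So the multivector
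\[
W(\tau)=(e_1+\tau\nabla_{e_1}X)\wedge\dots\wedge(e_{n''}+\tau\nabla_{e_{n''}}X)
\]
has norm $1$ for small $\tau$. Since $W$ is a polynomial, the same is true for all $\tau$, and therefore $W$ is constant.

We have $\nabla_eX=Se+\sA_Xe$ for $e\in T_p\FF$, where $Se=\sT_eX$ defines a symmetric endomorphism of $T_p\FF$, and $\sA_Xe$ is horizontal \cite[Lemma~3]{ONeill1966}. The component of $W(\tau)$ along $W(0)$ gives $\det(I+\tau S)=1$ for all $\tau$, and hence $S=0$. Then $0=|W'(0)|^2=\sum_i|\sA_Xe_i|^2$. So $\sT=\sA=0$, which means that $T\FF$ is parallel.
\end{proof}

\section{Transversely harmonic coordinates}\label{s:harmonic}

In Sections~\ref{s:harmonic}--\ref{s:higher}, we fix $0<\alpha<1$, and a \emph{pair} $(g,\FF)$ means a foliation with a bundle-like metric on an open subset of $\R^n$. A pair on $Q_4$ is called \emph{$\epsilon$-flat} if $T\FF$ is the kernel of $L=(I,-P)$ for some $n'\times n''$ matrix function $P$, and
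\[
\|g-I\|_{\alpha,Q_4}\le\epsilon\;,\quad\|P\|_{\alpha,Q_4}\le\epsilon\;,\quad|H|\le\epsilon\;.
\]
For small $\epsilon$, the operator
\begin{equation}\label{LL}
\LL f=\sqrt{\det g}\,(\Delta f+Hf)=\partial_i(a^{ij}\partial_jf)+b^i\partial_if
\end{equation}
then satisfies $\|a^{ij}-\delta^{ij}\|_\alpha+\|b^i\|_0\le C\epsilon$. We will use the interior estimate \cite[Theorem~8.32]{GilbargTrudinger}: if $v\in C^{1+\alpha}$ is a weak solution of $\LL v=\partial_if^i+f$ on $Q_{r+1}$, where $r=1,2$, then
\begin{equation}\label{Schauder}
\|v\|_{1+\alpha,Q_r}\le C\Big(\|v\|_{0,Q_{r+1}}+\sum_i\|f^i\|_{\alpha,Q_{r+1}}+\|f\|_{0,Q_{r+1}}\Big)\;.
\end{equation}

For $x'\in Q'_{7/2}$, consider the completely integrable system
\[
\partial''w=P(x'+w,x'')\;,\quad w(x',0)=0\;.
\]
Integration along the rays of $Q''_4$ gives $|w|\le C\epsilon$, so the solution is defined on all of $Q''_4$ if $\epsilon$ is small. Then
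\[
\Phi(x)=(x'+w(x),x'')
\]
is a diffeomorphism of $Q'_{7/2}\times Q''_4$ onto an open set, which contains $Q_3$, as one sees by integrating backwards. Its inverse is a foliation chart.

\begin{prop}\label{p:harmonic}
There are $\epsilon_0,C>0$, depending only on $n$ and $\alpha$, such that any $\epsilon$-flat pair with $\epsilon\le\epsilon_0$ has the following properties:
\begin{itemize}
\item[(i)] There is a smooth map $\pi:Q_2\to\R^{n'}$, locally constant on the leaves, with $\LL\pi=0$ and $\|\pi-x'\|_{1+\alpha,Q_2}\le C\epsilon$.
\item[(ii)] $\Psi=(\pi,x'')$ is an embedding of $Q_2$ whose image contains $Q_{3/2}$, and $\|\Psi^{-1}-\id\|_{1+\alpha,Q_{3/2}}\le C\epsilon$.
\item[(iii)] $\|w\|_{1+\alpha,Q_1}\le C\epsilon$.
\end{itemize}
\end{prop}

\begin{proof}
The metric $\check g$ of the local quotient $Q'_{7/2}$ is given by $\check g^{-1}(x')=(Lg^{-1}L^\top)(x',0)$. Hence $\check a=\sqrt{\det\check g}\,\check g^{-1}$ satisfies $\|\check a-I\|_0\le C\epsilon$. For $l\le n'$, let $v^l\in W^{1,2}_0(Q'_{7/2})$ be the solution of
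\[
\partial_i(\check a^{ij}\partial_jv^l)=-\partial_i(\check a^{il}-\delta^{il})\;.
\]
It exists, it is smooth in the open cube, and $|v^l|\le C\epsilon$ \cite[Theorems~8.3 and~8.16, Corollary~8.11]{GilbargTrudinger}. The function $x^l+v^l$ is $\check g$-harmonic. Let $\pi^l$ be its lift to $Q_3$. Then $|\pi^l-x^l|\le C\epsilon$, and $\LL\pi^l=0$ by~\eqref{Laplacian}. So
\[
\LL(\pi^l-x^l)=-\partial_i(a^{il}-\delta^{il})-b^l\;,
\]
and~(i) follows from~\eqref{Schauder}. Property~(ii) follows from~(i) and the inverse function theorem, since $Q_2$ is convex. Finally, $\Phi(x)=\Psi^{-1}(\pi(x',0),x'')$ on $Q_1$, which gives~(iii).
\end{proof}

\section{H\"older estimate of the vertical bundle}\label{s:vertical}

For a pair $(g,\FF)$, let $\Pi(x)$ be the matrix of the Euclidean orthogonal projection to $T_x\FF$. Given $\lambda(x)=z+\rho\,\Theta x$, with $0<\rho\le1$ and $\Theta$ an invertible matrix, the pair $(\rho^{-2}\lambda^*g,\lambda^*\FF)$ is called a \emph{magnification} at $z$. Its metric has the matrix $\Theta^\top g(\lambda(x))\Theta$. This operation multiplies $|H|$ by $\rho$, and $\|H\|_{t,D}$ by at most $\rho$.

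The magnification is called \emph{adapted} if the columns of $\Theta$ form a $g(z)$-orthonormal basis whose last $n''$ vectors span $T_z\FF$. Suppose that $g$, $g^{-1}$ and $\Pi$ are bounded in $C^\alpha$, and $|H|$ is bounded, on a ball centered at $z$. Then an adapted magnification with small $\rho$ is $C\rho^\alpha$-flat on $Q_4$, where $C$ and the admissible range of $\rho$ depend only on the bounds and the radius. The next result removes the hypothesis on $\Pi$. Let $B_r$ be the Euclidean ball of radius $r$ centered at $0$.

\begin{prop}\label{p:Holder}
Let $(g,\FF)$ be a pair on $Q_1$ with $\|g\|_\alpha\le\Lambda$, $\|g^{-1}\|_\alpha\le\Lambda$ and $|H|\le\Lambda$. Then $[\Pi]_\alpha\le C$ on $B_{1/4}$, where $C$ depends only on $n$, $\alpha$ and $\Lambda$.
\end{prop}

\begin{proof}
With $d(z)=\frac12-|z|$, it is enough to bound
\[
N=\sup_{z\ne\bar z\in B_{1/2}}\min\{d(z),d(\bar z)\}^\alpha\,\frac{|\Pi(z)-\Pi(\bar z)|}{|z-\bar z|^\alpha}\;,
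\]
which is finite by smoothness. Suppose that $N_k\to\infty$ for a sequence of pairs satisfying the hypotheses, with the same $n'$. Choose $z_k$ and $\bar z_k$ where the above expression is at least $N_k/2$, and so that $d(z_k)\le d(\bar z_k)$. Let $\rho_k=d(z_k)N_k^{-1/\alpha}$ and $\zeta_k=(\bar z_k-z_k)/\rho_k$. Let $(g_k,\FF_k)$ be the magnification of the $k$th pair by $x\mapsto z_k+\rho_kx$, with corresponding $\Pi_k$ and $H_k$. We consider it on the ball of radius $N_k^{1/\alpha}/2$, where $d(z_k+\rho_kx)\ge d(z_k)/2$. Then
\begin{equation}\label{normalization}
[\Pi_k]_\alpha\le2^\alpha\;,\quad|\Pi_k(\zeta_k)-\Pi_k(0)|\ge\tfrac12|\zeta_k|^\alpha>0\;.
\end{equation}
The second inequality shows that $\zeta_k$ is bounded. Moreover $[g_k]_\alpha\le\Lambda\rho_k^\alpha$ and $|H_k|\le\Lambda\rho_k$. After passing to a subsequence, $g_k$ converges locally in $C^\alpha$ to a constant metric $g_\infty$ on $\R^n$, $\Pi_k$ converges locally uniformly to a field of projections $\Pi_\infty$, and $\zeta_k\to\zeta_\infty$.

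We claim that every $z\in\R^n$ has a neighborhood where a subsequence of $\Pi_k$ converges in $C^\alpha$, and where the image of $\Pi_\infty$ is tangent to a smooth foliation with minimal leaves, for which $g_\infty$ is bundle-like.

To see this, apply to all pairs the same magnification at $z$, adapted to $g_\infty$ and $\Pi_\infty(z)$, and keep the notation. By~\eqref{normalization}, if its factor $\rho$ is small enough, then the pairs are $\epsilon_0$-flat for large $k$. Now $g_\infty=I$, and the coefficients of the operators~\eqref{LL} satisfy
\[
\|a_k^{ij}-\delta^{ij}\|_{\alpha,Q_4}+\|b_k^i\|_{0,Q_4}\to0\;.
\]
Take $\pi_k$ and $\Psi_k$ from Proposition~\ref{p:harmonic}. Along a subsequence, $\pi_k$ converges in $C^1$ to some $\pi_\infty\in C^{1+\alpha}(Q_2)$, the map $\Psi_\infty=(\pi_\infty,x'')$ is an embedding, and $\Psi_k^{-1}\to\Psi_\infty^{-1}$ uniformly on $Q_1$. The kernel of $\partial\pi_\infty$ is the image of $\Pi_\infty$. Passing to the limit in the weak form of $\LL_k\pi_k=0$, we find that $\pi_\infty$ is harmonic, and therefore smooth. Furthermore
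\[
\LL_k(\pi_k-\pi_\infty)=-\partial_i\big((a_k^{ij}-\delta^{ij})\partial_j\pi_\infty\big)-b_k^i\partial_i\pi_\infty\;.
\]
So $\pi_k\to\pi_\infty$ in $C^{1+\alpha}(Q_1)$ by~\eqref{Schauder}. Since $\Pi_k$ is a smooth function of $\partial\pi_k$, it converges in $C^\alpha(Q_1)$.

The functions $m_k^{ij}=g_k(d\pi_k^i,d\pi_k^j)\circ\Psi_k^{-1}$ on $Q_1$, for $i,j\le n'$, form the inverse matrix of $\check g_k$ in the coordinates $\pi_k$, which are harmonic. Thus
\[
\partial''m_k^{ij}=0\;,\quad\partial_i\big((\det m_k)^{-1/2}m_k^{ij}\big)=0\;.
\]
They converge uniformly to the analogous smooth functions defined by $g_\infty$ and $\pi_\infty$, which therefore satisfy the same equations. The first one says that $g_\infty$ is bundle-like for the fibers of $\pi_\infty$. The second one says that the components of $\pi_\infty$ are harmonic on the local quotient. As they are also harmonic on $Q_2$, the mean curvature $H_\infty$ of the fibers satisfies $H_\infty\pi_\infty=0$ by~\eqref{Laplacian}. Since $H_\infty$ is horizontal, it vanishes, and the claim is proved.

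By the claim and Proposition~\ref{p:minimal}, $\Pi_\infty$ is constant. If $\zeta_\infty\ne0$, this contradicts~\eqref{normalization} by uniform convergence. If $\zeta_\infty=0$, it also contradicts~\eqref{normalization}, because $[\Pi_k]_\alpha\to0$ around $0$ along a subsequence.
\end{proof}

\section{Estimates of higher order}\label{s:higher}

Let $s=k+\alpha$ for some integer $k\ge1$. In this section, $(g,\FF)$ is an $\epsilon$-flat pair, with $\epsilon\le\epsilon_0$, such that
\begin{equation}\label{higher}
\|g-I\|_{s,Q_4}\le1\;,\quad\|H\|_{s-1,D}\le1\;.
\end{equation}
We estimate the map $w$ of Section~\ref{s:harmonic}. It is smooth on a neighborhood of $\overline{Q_1}$, so all of its norms used below are finite. Observe that $L\circ\Phi=(I,-\partial''w)$.

\begin{lem}\label{l:leafwise}
Let $t\in\{1+\alpha,2+\alpha,\dots,s\}$ and $0<r\le1$. If $\|w\|_{t,Q_r}\le K$, then $\|w(x',\cdot)\|_{t+1,Q''_{r/2}}\le C$ for all $x'\in Q'_r$, where $C$ depends only on $n$, $s$, $r$ and $K$.
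\end{lem}

\begin{proof}
Fix $x'$, let $v=w(x',\cdot)$, and regard all objects along the plaque $\Phi(\{x'\}\times Q''_r)$ as functions on $Q''_r$. Let $i,j>n'$. The induced metric is $\gamma_{ij}=(\partial_i\Phi,\partial_j\Phi)$. If $\Gamma$ is the bilinear map given by the Christoffel symbols of $g$, then $H$ is the horizontal part of $\gamma^{ij}(\partial_i\partial_j\Phi+\Gamma(\partial_i\Phi,\partial_j\Phi))$. Applying $L$, we get
\begin{equation}\label{graph}
\gamma^{ij}\partial_i\partial_jv=h-\gamma^{ij}L\,\Gamma(\partial_i\Phi,\partial_j\Phi)\;,\quad h=LH\;.
\end{equation}
This is a uniformly elliptic scalar equation for each component of $v$. The coefficients $\gamma^{ij}$ and the last term are bounded in $C^{t-1}$. By the interior Schauder estimates \cite[Chapter~6]{GilbargTrudinger}, the result follows if $h$ is bounded in $C^{t-1}$.

Note that $h$ consists of the components of $H$ in the frame $\nu_a=\bH\partial_a$, $a\le n'$. Note also that $\|H\|_{t-1,D}\le C$, and that the Christoffel symbols of $\gamma$ are bounded in $C^{t-2}$ if $t>2$.

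Suppose that $D=\nabla^\FF$. The frame $\bH\partial_a\Phi$ is parallel, so the components of $H$ in that frame are bounded in $C^{t-1}$ by Lemma~\ref{l:comparison}. We get $h$ by multiplying them by $I+\partial'w$, which is also bounded in $C^{t-1}$.

Suppose that $D=\nabla^\perp$. The coefficients of $\nu_a$ are smooth functions of $g\circ\Phi$ and $\partial v$, and the connection matrices in this frame have the columns $L(\partial_i\nu_a+\Gamma(\partial_i\Phi,\nu_a))$. If $t>2$, they are bounded in $C^{t-2}$, and Lemma~\ref{l:comparison} applies again.

In the remaining case, $D=\nabla^\perp$ and $t=1+\alpha$, these matrices are only bounded by $C(1+|\partial^2v|)$. We use the interior norms $|\ |^*_2$, $|\ |^*_{2,\alpha}$ and $|\ |^{(2)}_{0,\alpha}$ of \cite[Chapters~4 and~6]{GilbargTrudinger} on $Q''_r$. If $\delta$ is the smaller of the distances of $y,z\in Q''_r$ to the boundary, then $|\partial^2v|\le\delta^{-2}|v|_2^*$ on the segment joining them. Estimating the parallel transport along that segment as in Lemma~\ref{l:comparison}, we obtain
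\[
|h(y)-h(z)|\le C|y-z|^\alpha\,(1+\delta^{-2}|v|^*_2)\;.
\]
Thus $|h|^{(2)}_{0,\alpha}\le C(1+|v|_2^*)$, and~\eqref{graph} gives $|v|^*_{2,\alpha}\le C(1+|v|^*_2)$ by \cite[Theorem~6.2]{GilbargTrudinger}. Since $|v|^*_2\le\eta|v|^*_{2,\alpha}+C_\eta\|v\|_0$ for every $\eta>0$ \cite[Lemma~6.32]{GilbargTrudinger}, it follows that $|v|^*_{2,\alpha}\le C$, which proves the result.
\end{proof}

The next lemma uses that the second derivatives of an isometry are determined by the first derivatives of the metrics, as in \cite{CalabiHartman1970}. Here the isometries are the holonomy maps $x'\mapsto x'+w(x',x'')$. The metrics themselves depend on $\partial''w$, so no derivative is gained directly. However, this dependence is small, and can be absorbed.

\begin{lem}\label{l:transverse}
Let $t\in\{1+\alpha,2+\alpha,\dots,s\}$ and $0<r\le1$. There are $\epsilon_1,C>0$, depending only on $n$, $t$ and $r$, such that, if $\epsilon\le\epsilon_1$, then
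\[
\|w\|_{t+1,Q_r}\le C\Big(1+\|g\circ\Phi\|_{t,Q_r}+\sup_{x'\in Q'_r}\|w(x',\cdot)\|_{t+1,Q''_r}\Big)\;.
\]
\end{lem}

\begin{proof}
The Gram matrix of the frame $\bH\partial_a$ is $(Lg^{-1}L^\top)^{-1}$. Hence that of the basic frame $\bH\partial_a\Phi$ is
\[
G=(I+\partial'w)^\top\,\big((Lg^{-1}L^\top)^{-1}\circ\Phi\big)\,(I+\partial'w)\;.
\]
Since $g$ is bundle-like, $G$ is independent of $x''$. Let $e=g\circ\Phi-I$ and $S=\partial'w+(\partial'w)^\top$. We have $\|e\|_0+\|w\|_1\le C\epsilon$ by Proposition~\ref{p:harmonic}. When $e=0$, the middle factor of $G$ is $(I+\partial''w\,(\partial''w)^\top)^{-1}$. So Taylor's formula gives
\[
G=I+S+N\;,\quad N=F_1(e,\partial w)\,e+F_2(\partial w)(\partial w,\partial w)\;,
\]
where $F_1$ and $F_2$ are universal smooth maps, defined around the origin, with values in linear and bilinear maps. By~\eqref{tame}, on $Q_r$,
\[
\|N\|_t\le C(1+\|e\|_t+\epsilon\|w\|_{t+1})\;.
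\]
Moreover $S(x',0)=0$ because $w(x',0)=0$. Thus the equality $G(x)=G(x',0)$ becomes $S(x)=N(x',0)-N(x)$, and therefore $\|S\|_t\le2\|N\|_t$.

For $a,b,c\le n'$, we have the identity
\[
2\,\partial_a\partial_bw^c=\partial_aS_{bc}+\partial_bS_{ac}-\partial_cS_{ab}\;.
\]
It follows that
\[
\sup_{x''}\|w(\cdot,x'')\|_{t+1,Q'_r}\le C(\|w\|_1+\|S\|_t)\le C(1+\|e\|_t+\epsilon\|w\|_{t+1})\;.
\]
Then Lemma~\ref{l:Bernstein} yields
\[
\|w\|_{t+1}\le C\Big(1+\|e\|_t+\epsilon\|w\|_{t+1}+\sup_{x'}\|w(x',\cdot)\|_{t+1,Q''_r}\Big)\;,
\]
where $C$ depends only on $n$, $t$ and $r$. Take $\epsilon_1$ so that $C\epsilon_1\le1/2$.
\end{proof}

\begin{prop}\label{p:higher}
There are $\epsilon_2,C>0$, depending only on $n$ and $s$, such that $\|w\|_{s+1,Q_{2^{-k}}}\le C$ for any $\epsilon_2$-flat pair satisfying~\eqref{higher}.
\end{prop}

\begin{proof}
Let $t_j=j+1+\alpha$ and $r_j=2^{-j}$. Take $\epsilon_2\le\epsilon_0$ so that Lemma~\ref{l:transverse} applies to $(t_j,r_{j+1})$ for $0\le j<k$. We show by induction that $\|w\|_{t_j,Q_{r_j}}\le C$ for $j\le k$. The case $j=0$ is Proposition~\ref{p:harmonic}-(iii). If the bound holds for some $j<k$, then $g\circ\Phi$ is bounded in $C^{t_j}(Q_{r_j})$ because $t_j\le s$. Moreover the maps $w(x',\cdot)$ are bounded in $C^{t_j+1}(Q''_{r_{j+1}})$ by Lemma~\ref{l:leafwise}. So Lemma~\ref{l:transverse} gives the bound for $j+1$.
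\end{proof}

\section{Bounded geometry}\label{s:bounded geometry}

\begin{defn}\label{d:Cs}
For $s>0$, we say that $M$ is of \emph{$C^s$-bounded geometry} if there is some $\Lambda$ such that each $p\in M$ has a chart $x_p:U_p\to Q_1$, with $x_p(p)=0$, in which $\|g\|_{s,Q_1}\le\Lambda$ and $\|g^{-1}\|_{s,Q_1}\le\Lambda$. We say that $\FF$ is of \emph{$C^s$-bounded geometry} if these can be chosen to be foliation charts, whose plaques are the fibers of $x'_p$.
\end{defn}

The condition on $M$ is well understood.

\begin{prop}[{\cite{Anderson1990,AndersonCheeger1992,HebeyHerzlich1997}}]\label{p:ambient}
\begin{itemize}
\item[(i)] If $\inj M>0$ and $\Ric$ is bounded from below, then $M$ is of $C^s$-bounded geometry for all $s<1$.
\item[(ii)] If $\inj M>0$ and $|\Ric|$ is bounded, then $M$ is of $C^s$-bounded geometry for all $s<2$, and the charts can be chosen harmonic.
\item[(iii)] For a non-integer $s>2$, $M$ is of $C^s$-bounded geometry if and only if $\inj M>0$ and $\|\Ric\|_{s-2,\nabla}<\infty$.
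\end{itemize}
\end{prop}

\begin{proof}
Properties~(i) and~(ii) are the harmonic radius estimates of Anderson--Cheeger and Anderson. Let us recall how~(iii) follows. In harmonic coordinates, $g^{kl}\partial_k\partial_lg_{ij}+2\Ric_{ij}$ is a polynomial in $g$, $g^{-1}$ and $\partial g$ \cite{DeTurckKazdan1981}. If $g$ is bounded in $C^t$, with $1<t\le s-1$ and $s-t\in\N$, then $\Ric_{ij}$ is bounded in $C^{t-1}$ by Lemma~\ref{l:comparison}. So the Schauder estimates bound $g$ in $C^{t+1}$ on a smaller cube. Starting from~(ii), we reach $C^s$.

Conversely, in the charts of Definition~\ref{d:Cs}, $\Ric_{ij}$ is bounded in $C^{s-2}$, and Lemma~\ref{l:comparison} applies. Moreover the exponential maps are bounded in $C^{s-1}$ on a ball of fixed radius. Since $s-1>1$, they are embeddings on a smaller fixed ball.
\end{proof}

\begin{thm}\label{t:main}
Let $\FF$ be a Riemannian foliation on a manifold $M$ with a bundle-like metric. For any non-integer $s>1$, the following conditions are equivalent:
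\begin{itemize}
\item[(a)] $\FF$ is of $C^s$-bounded geometry.
\item[(b)] $M$ is of $C^s$-bounded geometry and $\|H\|_{s-1,D}<\infty$.
\end{itemize}
They imply that $\|\sT\|_{s-1,\nabla}$ and $\|\sA\|_{s-1,\nabla}$ are finite. If $s>2$, they are also equivalent to:
\begin{itemize}
\item[(c)] $\inj M>0$, $\|\Ric\|_{s-2,\nabla}<\infty$ and $\|H\|_{s-1,D}<\infty$.
\end{itemize}
For $0<s<1$, condition~{\rm(a)} holds if $|H|$ is bounded and $M$ is of $C^s$-bounded geometry; in particular, if $|H|$ is bounded, $\inj M>0$ and $\Ric$ is bounded from below. In every implication, the resulting bounds depend only on $n$, $s$ and the assumed ones.
\end{thm}

\begin{proof}
Assume~(a) with $s>1$. In the given charts, the coefficients of $\bV$ are smooth functions of $g$. Hence the coefficients of $\sT$, $\sA$ and $H$, the Christoffel symbols of $M$ and of the plaques, and the connection matrices of $D$ in the frame $\bH\partial_a$ are bounded in $C^{s-1}$. Paths that start at $p$ and are shorter than a fixed length stay in $U_p$, and the H\"older quotients of longer paths are controlled by supremum norms. So Lemma~\ref{l:comparison} gives~(b) and the bounds of $\sT$ and $\sA$.

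Now assume~(b), or the stated hypothesis if $s<1$, and write $s=k+\alpha$. Identify each $U_p$ with $Q_1$. By Proposition~\ref{p:Holder}, $\Pi$ is bounded in $C^\alpha(B_{1/4})$, independently of $p$. Thus there is some $\rho>0$, independent of $p$, such that an adapted magnification by $\lambda(x)=\rho\,\Theta x$ is $\epsilon_0$-flat and, if $k\ge1$, is $\epsilon_2$-flat and satisfies~\eqref{higher}. The corresponding map $\Phi$ is bounded in $C^{s+1}(Q_{2^{-k}})$, by Proposition~\ref{p:harmonic}-(iii) if $k=0$, and by Proposition~\ref{p:higher} if $k\ge1$. Moreover $\Phi(0)=0$, $\partial\Phi$ is close to $I$, and $\Theta$ and $\Theta^{-1}$ are uniformly bounded. Therefore the inverse of the map $x\mapsto\lambda\Phi(2^{-k}x)$, defined on $Q_1$, is a foliation chart at $p$ with the bounds required in~(a).

The remaining assertions follow from Proposition~\ref{p:ambient}.
\end{proof}

\begin{thm}\label{t:smooth}
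$\FF$ is of bounded geometry if and only if $\inj M>0$ and the functions $|\nabla^m\Ric|$ and $|D^mH|$ are bounded for every $m\in\N$. Thus these conditions also characterize the existence of the normal foliation charts of Theorem~\ref{t:AKL}.
\end{thm}

\begin{proof}
If $\FF$ is of bounded geometry, then it is of $C^s$-bounded geometry for all $s$ by Theorem~\ref{t:AKL}, and Theorem~\ref{t:main} gives the stated conditions.

Conversely, under these conditions, $\FF$ is of $C^s$-bounded geometry for all $s$ by Theorem~\ref{t:main}. The charts may depend on $s$, but it follows that all covariant derivatives of $R$, $\bV$, $\sT$ and $\sA$ are bounded. So, in the normal coordinates of $M$ of some fixed radius, $g$ and $g^{-1}$ are bounded in $C^\infty$ \cite{Eichhorn1991}. By Lemma~\ref{l:comparison}, so are the Christoffel symbols of $\rnabla$. The maps $\kappa_p$ are obtained by solving the geodesic and parallel transport equations of $\rnabla$. Hence, in these coordinates, they are defined on a fixed neighborhood of $0$, where they form a bounded set in $C^\infty$. Their differentials at $0$ are orthogonal. Therefore they are embeddings, with uniformly bounded inverse differentials, on a fixed product $B'\times B''$. This shows that the injectivity bi-radius is positive, and also gives the bounds of $g_{ij}$ and $g^{ij}$ in the normal foliation charts.
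\end{proof}

\begin{cor}\label{c:basic}
Suppose that $M$ is of bounded geometry. If $H$ is bounded, and it is either basic or parallel in the normal bundle of each leaf, then $\FF$ is of bounded geometry, with bounds depending only on those of $M$ and on $\sup|H|$. In particular, this holds if the leaves are minimal.
\end{cor}

\begin{proof}
We have $DH=0$ for one of the choices of $D$.
\end{proof}

\begin{cor}\label{c:compact}
Let $(M,g)$ be a closed Riemannian manifold and $\Lambda\ge0$. The foliations for which $g$ is bundle-like, $H$ is basic and $|H|\le\Lambda$ form a compact set in the $C^\infty$ topology of plane fields.
\end{cor}

\begin{proof}
By Corollary~\ref{c:basic}, their projections $\bV$ form a bounded set in $C^\infty$. Integrability and the stated conditions are preserved by $C^\infty$ limits of $\bV$, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

Next we show that the integers have to be excluded from Theorem~\ref{t:main}. The construction is based on the classical counterexample to Schauder estimates of integer order.

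\begin{prop}\label{p:integer}
For every integer $s\ge1$, there is a Riemannian foliation of $\R^3$, with a bundle-like metric, that satisfies~{\rm(b)} but not~{\rm(a)}.
\end{prop}

\begin{proof}
The subindex $0$ will refer to the Euclidean metric. For $y\in\R^2$ and $0<\delta\le1$, let
\[
q(y)=\operatorname{Re}(y^1+iy^2)^{s+1}\;,\quad\varrho=(|y|^2+\delta^2)^{1/2}\;,\quad\phi_\delta=\chi\,q\log\varrho^2\;,
\]
where $\chi$ is smooth, supported in the unit disk, and equal to $1$ near $0$. We have $|\partial^m\phi_\delta|\le C\varrho^{s+1-m}(1+|\log\varrho|)$ for $m\le s+1$. So $\phi_\delta$ and the products $\partial_i\phi_\delta\,\partial_j\phi_\delta$ are bounded in $C^s$, uniformly in $\delta$. The function
\[
\Delta_0(q\log\varrho^2)=4(s+1)q\varrho^{-2}+4\delta^2q\varrho^{-4}
\]
is homogeneous of degree $s-1$ in $(y,\delta)$ and smooth away from the origin. Hence $\Delta_0\phi_\delta$ is uniformly bounded in $C^{s-1}$. However, $\partial_1^{s+1}\phi_\delta(0)=(s+1)!\log\delta^2$ is unbounded.

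Let $\phi(y)=\sum_{j\ge1}\phi_{1/j}(y^1-3j,y^2)$ and $\mu=1+|d\phi|_0^2$. On $\R^2\times\R$, take $g=\mu g_0$, which is of $C^s$-bounded geometry, and $f(y,z)=z+\phi(y)$. Since $|df|=1$, the metric $g$ is bundle-like for the level sets of $f$. The unit normal $\grad f$ is $D$-parallel, and $H=-(\Delta f)\grad f$ by~\eqref{Laplacian}, where
\[
\Delta f=\mu^{-1}\Delta_0\phi+\tfrac12\mu^{-2}(d\mu,d\phi)_0
\]
is bounded in $C^{s-1}$. In the coordinates $y$, the metric $\mu(\delta_{ij}+\partial_i\phi\,\partial_j\phi)$ of the leaves is bounded in $C^s$. So~(b) holds by Lemma~\ref{l:comparison}.

If~(a) were true, the covariant derivatives of the unit normal would be bounded up to order $s$. By Lemma~\ref{l:comparison}, $df$ would be bounded in $C^s$ in the Euclidean coordinates, which is false.
\end{proof}

Finally, let us see that the other hypotheses on $\FF$ are needed.

\begin{exs}\label{exs}
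\begin{itemize}
\item[(i)] The bound of $|H|$ does not follow from the other ones. Consider the product of the hyperbolic and Euclidean planes, with the metric $d\tau^2+e^{-2\tau}d\sigma^2+dr^2+r^2d\theta^2$, foliated by the orbits of the Killing field $Z=\partial_\sigma+\partial_\theta$. Then $H=-\grad\log|Z|$ is basic, but $|H|\ge e^\tau/2$ where $r=e^{-\tau}$.

\item[(ii)] No finite number of derivatives of $H$ is enough in Theorem~\ref{t:smooth}. Let $u$ be a smooth function on $\R$ with $|u|\le1/2$. The metric $d\tau^2+(\cosh\tau+u(\sigma)\sinh\tau)^2d\sigma^2$ on $\R^2$ is complete and has curvature $-1$. It is bundle-like for the level curves of $\tau$, and
\[
H=-\frac{u+\tanh\tau}{1+u\tanh\tau}\,\partial_\tau\;.
\]
If the derivatives of $u$ are bounded up to order $m$, but not at order $m+1$, then the same is true of the leafwise derivatives of $H$.

\item[(iii)] The metric must be bundle-like. On the Euclidean space $\R^3$, with coordinates $(x,y,z)$, the orbits of $\cos(z^2)\,\partial_x+\sin(z^2)\,\partial_y$ are straight lines, but $|\nabla\bV|$ is unbounded.

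\item[(iv)] Corollary~\ref{c:compact} fails if $H$ is not required to be basic. On the torus $(\R/\pi\Z)\times(\R/\Z)$, let $g=dx^2+(1-\frac14\sin^2x)^{-1}dy^2$. The forms
\[
\omega_c=\big(1-c^2+\tfrac14c^2\sin^2x\big)^{1/2}\,dx+c\,dy\qquad(0<c<1)
\]
are smooth, closed, of norm $1$ and uniformly Lipschitz. So they define Riemannian foliations with uniformly bounded mean curvature. But their limit $\omega_1=\frac12|\sin x|\,dx+dy$ is not $C^1$.
\end{itemize}
\end{exs}

\begin{rem}
The form $\omega_1$ has integer periods. Thus it is the differential of a Riemannian submersion of a real analytic torus onto $\R/\Z$ that is $C^{1,1}$ but not $C^2$. The existence of non-smooth Riemannian submersions between compact smooth Riemannian manifolds was asked in \cite[Section~1]{LytchakWilking2024}.
\end{rem}

\end{document}
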